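\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Approximating Independent Set and Coloring on Graphs of Low Neighborhood Complexity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Independent Set and Coloring at Low Neighborhood Complexity}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Approximation algorithms analysis}
\keywords{Approximation algorithms, neighborhood complexity, VC-density, twin-width}
\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb,booktabs,xspace}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\smis}{\textsc{MIS}\xspace}
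\newcommand{\coloring}{\textsc{Coloring}\xspace}
\newcommand{\mips}{\textsc{Max Induced $\Pi$-Subgraph}\xspace}
\newcommand{\defoptproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
Bergé, Bonnet, Déprés, and Watrigant [STACS '23] approximate \textsc{Max Independent Set} and \textsc{Coloring} within $n^\varepsilon$ on graphs of bounded twin-width, provided a contraction sequence is given.
We show that a bound on the number of neighborhoods is enough for this, and that no decomposition is needed.
Suppose that the neighborhoods of a graph leave $O(m^d)$ traces on every set of $m$ vertices, with $1 \leq d < 2$.
For every $\varepsilon>0$, we give a randomized polynomial-time $n^{d-1+\varepsilon}$-approximation algorithm for both problems.
This yields ratio $n^\varepsilon$ on every class of almost linear neighborhood complexity.
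The special case of bounded twin-width answers a question of Bonnet, Dumas, and Duron.

The exponent is asymptotically optimal as $d$ tends to~1: for every $d>1$, ratio $n^{(d-1)/d-\varepsilon}$ would imply that $\mathrm{NP} \subseteq \mathrm{BPP}$.
On graphs of VC-dimension at most $d$, the same algorithm has ratio $n^{1-1/d+\varepsilon}$, while ratio $n^{1-1/(d-3)-\varepsilon}$ is hard for $d \geq 5$.
In each case the algorithm partitions the input into that many induced subgraphs of bounded modular-width.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{neighborhood complexity} of a graph $G$ is the function
\[\pi_G(m) := \max_{A \subseteq V(G),\ |A| \leq m} \big|\{N(v) \cap A~:~v \in V(G)\}\big|.\]
The \emph{VC-density} of a graph class is the infimum of the reals $d \geq 1$ for which there is a constant $c$ such that $\pi_G(m) \leq cm^d$, for every member $G$ and every integer $m \geq 1$.
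Classes of VC-density~1 are said to have \emph{almost linear} neighborhood complexity.
The \emph{VC-dimension} of $G$ is the largest $m$ such that $\pi_G(m)=2^m$.
By the Sauer--Shelah lemma, graphs of VC-dimension at most $d$ have VC-density at most $d$.
The VC-density can be much smaller than the VC-dimension.

Classes of bounded twin-width have linear neighborhood complexity~\cite{kernels}, and so do classes of bounded merge-width~\cite{BonamyGeniet}.
More generally, every monadically dependent class has VC-density~1~\cite{DMMPT}.
The converse fails, as the 2-subdivisions of all graphs have linear neighborhood complexity.
Thus VC-density~1 is a weaker requirement than all these conditions, and its definition provides no decomposition to work with.

On general $n$-vertex graphs, it is NP-hard to approximate \mis (\smis, for short) or \coloring within $n^{1-\varepsilon}$~\cite{Hastad,FeigeKilian,Zuckerman}.
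Bergé, Bonnet, Déprés, and Watrigant~\cite{BBDW} obtained ratio $n^\varepsilon$, and more precisely $n^{O(1/\log \log n)}$, on graphs given with a contraction sequence of bounded width.
Bonnet, Dumas, and Duron~\cite{BDD} recently studied the corresponding lower bounds.
They ask whether any nontrivial approximation is possible when the sequence is \emph{not} provided.

For the larger family of classes of bounded VC-dimension, Nguyen, Scott, and Seymour~\cite{NSS} established the Erd\H{o}s--Hajnal property.
Constructive forms of this property give $n^{1-\delta}$-approximations for some $\delta>0$~\cite{BTTW}.
That route does not lead to ratio $n^\varepsilon$.
Indeed, the lexicographic powers of a fixed Ramsey graph have bounded twin-width, and their Erd\H{o}s--Hajnal exponent can be arbitrarily small.

\paragraph*{Contributions and techniques}

Our main result bounds the approximation exponent in terms of the VC-density alone.
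All our algorithms are randomized. They always meet their guarantee, and run in expected polynomial time.

\begin{theorem}\label{thm:density}
Let $\mathcal C$ be a class of VC-density $d<2$.
For every $\varepsilon>0$, weighted \smis and \coloring admit polynomial-time $n^{d-1+\varepsilon}$-approximation algorithms on $\mathcal C$.
\end{theorem}

The input is only the graph.
The case $d=1$ therefore answers the question of~\cite{BDD}, on many more classes than those of bounded twin-width.

\begin{corollary}\label{cor:linear}
For every $\varepsilon>0$, weighted \smis and \coloring admit polynomial-time $n^\varepsilon$-approximation algorithms on every class of almost linear neighborhood complexity.
\end{corollary}

The same algorithm, with a different analysis, handles every class of bounded VC-dimension.

\begin{theorem}\label{thm:dimension}
For every integer $d \geq 1$ and every $\varepsilon>0$, weighted \smis and \coloring admit polynomial-time $n^{1-1/d+\varepsilon}$-approximation algorithms on graphs of VC-dimension at most~$d$.
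\end{theorem}

Both theorems follow from a structural statement.
It also gives the same ratios for \textsc{Max Clique}, and for finding a heaviest induced subgraph with any hereditary $\mathrm{MSO}_1$-definable property.

\begin{theorem}\label{thm:partition}
Let $\mathcal C$ be a class of VC-density $d<2$ and $\theta := d-1$, or a class of VC-dimension at most $d$ and $\theta := 1-1/d$.
For every $\varepsilon>0$ there is an integer $w$ such that every $n$-vertex graph of $\mathcal C$ can be vertex-partitioned, in expected polynomial time, into $O(n^{\theta+\varepsilon})$ induced subgraphs of modular-width at most~$w$.
\end{theorem}

The plan of passing to induced subgraphs with a simple modular structure comes from~\cite{BBDW}.
There, the graph is cut into $\sqrt n$ parts, a constant factor is paid to make these parts modules, and one recurses on the parts and on the quotient.
Welzl's spanning paths~\cite{Welzl} allow a similar step at VC-density $d$, for a factor of about $n^{1-1/d}$.
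However, the recursion has about $\log \log n$ levels, and this factor is paid at every level.
Nothing is left at the end, however close $d>1$ is to~1.

We thus treat all the scales at once.
We build a sequence of finer and finer partitions of the vertex set, called a \emph{hierarchy}.
Every part samples vertices from itself, and the parts it contains $\ell$ steps later are split according to their adjacency to $(2k)^\ell$ of these samples.
We then grow a random $k$-ary tree inside the hierarchy.
Each node of the tree deviates from the adjacencies of its parent a bounded number of times in expectation.
After a light pruning, the leaves induce a graph of bounded modular-width.

The tree can be grown until the hierarchy runs out of vertices, so everything depends on how fast the number of parts increases.
The neighborhood complexity does not bound this number directly, since different parts are split by different vertices.
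For VC-density $d<2$, we track in each part how many of the upcoming samples are really needed.
The key observation is that, among any $s$ subparts, an average sample is needed in only $O(s^{d-1})$ of them.
For VC-dimension~$d$, we prove an adaptive version of the Sauer--Shelah lemma.

We finally show that both exponents are close to the best possible.

\begin{theorem}\label{thm:hardness}
Let $\varepsilon>0$. Unless $\mathrm{NP} \subseteq \mathrm{BPP}$, neither \smis nor \coloring admits a randomized polynomial-time approximation algorithm of ratio
\begin{enumerate}
\item $n^{1-1/d-\varepsilon}$ on the graphs satisfying $\pi_G(m) \leq c_d m^d$ for all $m \geq 1$, where $d>1$ is any real and $c_d$ depends only on $d$;
\item $n^{1-1/(d-3)-\varepsilon}$ on the graphs of VC-dimension at most $d$, where $d \geq 5$ is any integer.
\end{enumerate}
\end{theorem}

Hence 1 is the only value of the VC-density that guarantees ratio $n^\varepsilon$.
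At VC-density $1+\eta$, the optimal exponent lies between $\eta-\eta^2$ and $\eta$.
\Cref{tbl:summary} collects the bounds.

\begin{table}[h!]
\centering
\begin{tabular}{lcc}
\toprule
Input graphs & upper bound & lower bound \\
\midrule
bounded twin-width, sequence given & $n^{O(1/\log \log n)}$ & \\
VC-density 1 & \framebox{$n^{\varepsilon}$} & \\
VC-density $d \in (1,2)$ & \framebox{$n^{d-1+\varepsilon}$} & \framebox{$n^{(d-1)/d-\varepsilon}$} \\
VC-dimension $d$ & \framebox{$n^{1-1/d+\varepsilon}$} & \framebox{$n^{1-1/(d-3)-\varepsilon}$ for $d \geq 5$} \\
all graphs & $n$ & $n^{1-\varepsilon}$ \\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximability of \smis and \coloring. The bounds hold for every $\varepsilon>0$. Those in boxes are shown in this paper.}
\label{tbl:summary}
\end{table}

We do not determine the exact exponent at VC-density $d>1$.
Is it $1-1/d$?
For $d \geq 2$, we do not even know if it is bounded away from 1 by a function of the VC-density alone.
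Our method also does not recover the finer ratio $n^{O(1/\log \log n)}$ of~\cite{BBDW} without a sequence, nor the results of that paper on \textsc{Max Induced Matching}.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,i+1,\ldots,j\}$, and $[j]$ for $[1,j]$.
Graphs are finite and simple.
We set $\adj(u,v) := 1$ if $uv$ is an edge, and $\adj(u,v) := 0$ otherwise, in particular when $u=v$.

\subsection{Handled graph problems}

Let $\Pi$ be a fixed graph property that is closed under induced subgraphs and definable in $\mathrm{MSO}_1$.

\defoptproblem{\mips}{A graph $G$ with non-negative rational vertex weights.}{A set $S \subseteq V(G)$ of maximum weight such that $G[S]$ satisfies $\Pi$.}

Weighted \smis is the case where $\Pi$ is \emph{being edgeless}.
Other cases include \textsc{Max Clique} and \textsc{Max Induced Forest}.

\defoptproblem{\coloring}{A graph $G$.}{A proper vertex coloring of $G$ using as few colors as possible.}

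As usual, $\alpha(G)$ and $\chi(G)$ are the optimum values of unweighted \smis and of \coloring.

\subsection{Modular-width}

A \emph{module} of a graph is a vertex set $M$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it.
A graph $H$ has \emph{modular-width} at most $w \geq 2$ if $V(H)$ is the leaf set of a rooted tree in which every node has at most $w$ children, and the leaves below every node form a module.

\begin{lemma}\label{lem:partition-to-approx}
Fix $w$. Given a vertex-partition of $G$ into $R$ induced subgraphs of modular-width at most $w$, \mips and \coloring can be $R$-approximated in polynomial time.
\end{lemma}
\begin{proof}
Both problems can be solved exactly in polynomial time on graphs of bounded modular-width: the first since these graphs have bounded clique-width~\cite{CMR}, and the second by~\cite{GLO}.
For \mips, we return the best of the $R$ solutions.
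Some part contains a $1/R$ fraction of the weight of an optimum, and this portion still satisfies $\Pi$.
For \coloring, we color the parts optimally with disjoint palettes, each of size at most $\chi(G)$.
\end{proof}

\subsection{Types and random samples}

A vertex $a$ \emph{distinguishes} $u$ and $u'$ if $\adj(a,u) \neq \adj(a,u')$.
For $A \subseteq V(G)$, the \emph{$A$-type} of $v$ is $N(v) \cap A$.
For $X \subseteq V(G)$, we denote by $X/A$ the partition of $X$ according to $A$-types.
We use the same notation when $A$ is a list of vertices.

Passing to an induced subgraph increases neither $\pi_G$ nor the VC-dimension.
If $\pi_G(m) \leq cm^d$ for all $m \geq 1$, then the VC-dimension of $G$ is bounded by a function of $c$ and $d$.

The VC-dimension of a set $\mathcal Z \subseteq \{0,1\}^m$ is the largest number of coordinates on which $\mathcal Z$ realizes every $0,1$-pattern.
We will use the following inequality of Haussler.

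\begin{lemma}[\cite{Haussler}]\label{lem:haussler}
Let $Z=(Z_1,\ldots,Z_m)$ be a random vector of $\{0,1\}^m$ whose support has VC-dimension at most $h$. Then
$\sum_{\ell \in [m]} \Ex\big[\Var\big(Z_\ell \mid (Z_{\ell'})_{\ell' \neq \ell}\big)\big] \leq h$.
\end{lemma}

Let $\Q$ be a partition of a nonempty set $X \subseteq V(G)$.
Pick $u$ and $v$ independently and uniformly in $X$, and then $u'$ uniformly in the part of $\Q$ containing $u$.
We denote by $\err(X,\Q)$ the probability that $v$ distinguishes $u$ and $u'$.

\begin{lemma}\label{lem:error}
Let $G$ have VC-dimension at most $h$, and let $B$ be a list of $m \geq 1$ independent uniform vertices of $X$.
Let $\Q$ be any random partition of $X$ that always refines $X/B$.
Then $\Ex[\err(X,\Q)] \leq 2h/m$.
\end{lemma}
\begin{proof}
For fixed $v$ and $\Q$, the probability that $v$ distinguishes $u$ and $u'$ is twice the expected conditional variance of $\adj(v,u)$ given the part of $u$.
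Refining the partition does not increase this quantity, so we may assume that $\Q=X/B$.

Write $B=(a_1,\ldots,a_m)$ and $a_{m+1} := v$.
Fix these $m+1$ vertices, and apply \cref{lem:haussler} to the vector $(\adj(a_\ell,u))_{\ell \in [m+1]}$, whose support has VC-dimension at most $h$.
As $a_1,\ldots,a_{m+1}$ are independent and identically distributed, the $m+1$ terms of the sum have the same expectation.
The expectation of the last one is $\frac12 \Ex[\err(X,X/B)]$, which is thus at most $h/(m+1)$.
\end{proof}

\section{Approximation algorithms from sampled hierarchies}\label{sec:framework}

In this section we present the algorithm, and reduce its analysis to a counting problem.

\subsection{Hierarchies}

\begin{definition}\label{def:hierarchy}
Let $\kappa \geq 2$ and $T \geq 0$ be integers.
A \emph{$\kappa$-hierarchy} of depth $T$ of a graph $G$ consists of partitions $\P_0,\ldots,\P_T$ of $V(G)$ and, for all $0 \leq i<t \leq T$ and $X \in \P_i$, a list $B_{i,t}(X)$ of $\kappa^{t-i}$ not necessarily distinct vertices of $X$, called a \emph{batch}.
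We require that
\begin{itemize}
\item $\P_0=\{V(G)\}$, and
\item for $t \in [T]$, $\P_t$ is obtained by replacing every $Y \in \P_{t-1}$ with the parts of $Y/\bigcup_{i<t} B_{i,t}(Y^i)$, where $Y^i$ denotes the part of $\P_i$ containing $Y$.
\end{itemize}
\end{definition}

Thus the batch $B_{i,t}(X)$ is chosen at step $i$, and is used at step $t$ throughout $X$.
In particular, the parts of $\P_t$ contained in $X$ form a refinement of $X/B_{i,t}(X)$.

In the \emph{sampled} $\kappa$-hierarchy, once $\P_i$ is determined, all the entries of the batches $B_{i,t}(X)$ are drawn independently and uniformly from $X$.
It can be generated in polynomial time when $\kappa^T \leq n$.

\begin{definition}\label{def:growth}
A class has \emph{growth exponent} $r \geq 1$ if there is a constant $C \geq 1$ such that, for every $\kappa \geq 2$, every $\kappa$-hierarchy of every member of the class satisfies $|\P_j| \leq (C\kappa^r)^j$ for all~$j$.
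\end{definition}

\subsection{Extracting a subgraph of bounded modular-width}

\begin{lemma}\label{lem:extraction}
Let $\mathcal C$ be a class of bounded VC-dimension with growth exponent $r$, and let $0<\delta<1/r$.
There are constants $w$ and $\gamma>0$ such that, in every $n$-vertex graph $G \in \mathcal C$, one can find in expected polynomial time an induced subgraph of modular-width at most $w$ on at least $\gamma n^\delta$ vertices.
\end{lemma}
\begin{proof}
Let $h \geq 1$ bound the VC-dimension, and let $C$ be as in \cref{def:growth}.
Since $\delta r<1$, we can fix an integer $k \geq 3$ such that
\[\lambda := C(2k)^r \quad \text{satisfies} \quad \lambda^\delta \leq k/2.\]
Note that $\lambda \geq 2k$.
We then fix an integer $L \geq 1$ such that $1+4hkL \leq 2^L$, and set $w := k^L$.
Let $T=SL$ be the largest multiple of $L$ such that $\lambda^T \leq n$.
We generate the sampled $2k$-hierarchy of depth $T$ of $G$.
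It always satisfies $|\P_j| \leq \lambda^j$.

\medskip
\textbf{The random tree.}
Consider the complete $k$-ary tree of depth $T$, with ordered children.
We label each node $a$ of depth $j$ by a part $X_a \in \P_j$.
The root is labeled by $V(G)$.
Each child of a node $a$ of depth $j$ independently receives a part $Y \in \P_{j+1}$ contained in $X_a$, chosen with probability $|Y|/|X_a|$.
Finally, every leaf $a$ independently picks a uniform vertex $x_a \in X_a$.
For an internal node $a$, we let $x_a$ be the vertex picked by the leftmost leaf below $a$.

Given the hierarchy and the label $X_a$, the subtrees of the children of $a$ are independent, and the vertex picked by any leaf below $a$ is uniform in $X_a$.

\medskip
\textbf{Conflicts are rare.}
Let $a,b$ be two nodes of depth $j+1$ with distinct parents $a',b'$.
We say that $a$ and $b$ are \emph{in conflict} if $\adj(x_a,x_b) \neq \adj(x_{a'},x_{b'})$.
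In that case $x_b$ distinguishes $x_a$ and $x_{a'}$, or $x_{a'}$ distinguishes $x_b$ and $x_{b'}$.

Let $i<j$ be the depth of the lowest common ancestor of $a$ and $b$.
Condition on the hierarchy and on the label $X \in \P_i$ of this ancestor, and let $\Q$ be the restriction of $\P_j$ to $X$.
The vertex $x_b$ is uniform in $X$ and independent of the pair $(x_a,x_{a'})$.
If $a$ is the leftmost child of $a'$, then $x_a=x_{a'}$.
Otherwise $x_{a'}$ is uniform in $X$ and, given $x_{a'}$, the vertex $x_a$ is uniform in the part of $\Q$ containing $x_{a'}$.
So $x_b$ distinguishes $x_a$ and $x_{a'}$ with probability at most $\err(X,\Q)$.
The same argument bounds the probability that $x_{a'}$ distinguishes $x_b$ and $x_{b'}$.

Given the hierarchy, the label $X$ is chosen with probability $|X|/n$, which depends only on $\P_i$.
The batch $B_{i,j}(X)$ is drawn after $\P_i$ is determined, and $\Q$ refines $X/B_{i,j}(X)$.
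By \cref{lem:error}, $a$ and $b$ are thus in conflict with probability at most $4h/(2k)^{j-i}$.
For fixed $a$ and $i$, there are at most $k^{j+1-i}$ choices for $b$.
Hence the expected number of nodes in conflict with $a$ is at most
\begin{equation}\label{eq:conflicts}
\sum_{i<j} k^{j+1-i} \cdot \frac{4h}{(2k)^{j-i}} \leq 4hk.
\end{equation}

\textbf{Repetitions are rare.}
Take two leaves whose lowest common ancestor has depth $i<T$.
Given the hierarchy, they pick the same vertex with probability
$\sum_{X \in \P_i} \frac{|X|}{n} \cdot \frac{1}{|X|} = |\P_i|/n \leq \lambda^{i-T}$.
So, for a fixed leaf $u$, the expected number of other leaves picking $x_u$ is at most
\begin{equation}\label{eq:repetitions}
\sum_{i<T} (k/\lambda)^{T-i} \leq 1.
\end{equation}

\textbf{Pruning.}
We use random priorities, as in the standard proof of the Caro--Wei bound.
For a node $u$, denote by $u_j$ its ancestor of depth $j$, a node being its own ancestor.
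For a leaf $u$ and $s \in [0,S]$, we define the \emph{$s$-rivals} of $u$, which are nodes of depth $sL$ other than $u_{sL}$.
\begin{itemize}
\item For $s<S$, they are the nodes $b_{sL} \neq u_{sL}$ such that $b$ is in conflict with $u_j$ for some $j \in [sL+1,(s+1)L]$.
\item For $s=S$, they are the leaves $v \neq u$ such that $x_v=x_u$.
\end{itemize}
Independently for each $s \in [0,S]$, we order the nodes of depth $sL$ uniformly at random.
A leaf $u$ \emph{survives} if, for every $s$, the node $u_{sL}$ precedes all the $s$-rivals of $u$.
Let $U$ be the set of vertices picked by the surviving leaves.

\medskip
\textbf{$G[U]$ has modular-width at most $w$.}
Two leaves picking the same vertex are $S$-rivals of each other.
So the surviving leaves pick distinct vertices.

Let $u,v$ be surviving leaves with $u_{sL} \neq v_{sL}$, and let $j \in [sL,T-1]$.
Set $s' := \lfloor j/L \rfloor \geq s$, so that $u_{s'L} \neq v_{s'L}$.
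If $u_{j+1}$ and $v_{j+1}$ were in conflict, then $v_{s'L}$ would be an $s'$-rival of $u$, and $u_{s'L}$ an $s'$-rival of $v$.
One of the two leaves would not survive.
As this holds for every such $j$, we get
\[\adj(x_u,x_v)=\adj(x_{u_{sL}},x_{v_{sL}}).\]
Therefore the vertices picked by the surviving leaves below any node of depth $sL$ form a module of $G[U]$.
The ancestors of surviving leaves at depths $0,L,2L,\ldots,SL$ give the required tree, in which every node has at most $k^L=w$ children.

\medskip
\textbf{$U$ is large.}
Let $e_s$ be the number of $s$-rivals of a fixed leaf $u$.
By \eqref{eq:conflicts} and \eqref{eq:repetitions}, $\Ex[e_s] \leq 4hkL$ for $s<S$, and $\Ex[e_S] \leq 1$.
Given everything but the orders, $u$ survives with probability $\prod_{s=0}^S (1+e_s)^{-1}$.
This is a convex function of $(e_0,\ldots,e_S)$, since its logarithm is convex.
By Jensen's inequality, $u$ survives with probability at least
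$\frac12 (1+4hkL)^{-S} \geq \frac12 \cdot 2^{-T}$.
As $\lambda^{T+L}>n$, it follows that
\[\Ex|U| \geq \beta := \tfrac12 (k/2)^T \geq \tfrac12 \lambda^{\delta T} \geq \tfrac12 \lambda^{-\delta L} n^\delta.\]
Since $|U| \leq n$ and $\beta \geq 1/2$, we have $|U| \geq \beta/2$ with probability at least $\beta/(2n) \geq 1/(4n)$.
We repeat the whole construction until this happens.
The tree has $k^T \leq n$ leaves, so each attempt takes polynomial time.
This proves the lemma with $\gamma := \lambda^{-\delta L}/4$.
\end{proof}

\subsection{Partitioning the whole graph}

\begin{lemma}\label{lem:framework}
Let $\mathcal C$ be a class closed under induced subgraphs, with bounded VC-dimension and growth exponent $r$.
For every $\varepsilon>0$ there is an integer $w$ such that every $n$-vertex graph of $\mathcal C$ can be vertex-partitioned, in expected polynomial time, into $O(n^{1-1/r+\varepsilon})$ induced subgraphs of modular-width at most $w$.
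\end{lemma}
\begin{proof}
We may assume that $\delta := 1/r-\varepsilon$ is positive.
We repeatedly apply \cref{lem:extraction} and remove the subgraph it returns.
While the number of remaining vertices lies in $(2^{q-1},2^q]$, each round removes at least $\gamma 2^{(q-1)\delta}$ vertices.
So there are $O(2^{q(1-\delta)})$ such rounds.
Since $\delta<1$, summing over $q \leq \lceil \log_2 n \rceil$ gives $O(n^{1-\delta})$ rounds.
\end{proof}

It remains to bound growth exponents.
In the next two sections the batches are arbitrary.

\section{Tracking the needed samples: the case of VC-density below 2}\label{sec:density}

Throughout this section, we fix reals $c \geq 1$, $d \in [1,2)$, and $r>\frac{1}{2-d}$, and a graph $G$ such that $\pi_G(m) \leq cm^d$ for all $m \geq 1$.
Note that $r>d$, since $d(2-d) \leq 1$.

For $X,A \subseteq V(G)$, we set
\[\xi(X,A) := \min\{|A'|~:~A' \subseteq A \text{ and } X/A'=X/A\}.\]
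This is the number of vertices of $A$ that are needed on $X$.
It follows from the definition that
\begin{equation}\label{eq:xi}
\xi(X,A \cup B) \leq \xi(X,A)+|B| \qquad \text{and} \qquad |X/A| \leq 1+c\,\xi(X,A)^r.
\end{equation}

The next lemma says that splitting a set multiplies the potential $\xi^r$ by at most a constant, whatever the number of resulting parts.

\begin{lemma}\label{lem:spread}
There is a constant $C_1 \geq 1$, depending only on $c,d,r$, such that for all $X \subseteq V(G)$ and $A_0 \subseteq A \subseteq V(G)$,
\[\sum_{Y \in X/A_0} \xi(Y,A)^r \leq C_1\, \xi(X,A)^r.\]
\end{lemma}
\begin{proof}
Set $\xi := \xi(X,A)$, and let $A' \subseteq A$ be a set of size $\xi$ such that $X/A'=X/A$.
If $\xi=0$, both sides are zero, so we assume that $\xi \geq 1$.

For each $Y \in X/A_0$, let $A_Y$ be an inclusion-wise minimal subset of $A'$ such that $Y/A_Y=Y/A$.
Then $\xi(Y,A) \leq |A_Y|$.
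By minimality, every $a \in A_Y$ distinguishes two vertices of $Y$ that no other vertex of $A_Y$ distinguishes.
Given any set $B$, add the vertices of $B \cap A_Y$ one at a time.
Each addition strictly refines the current partition of $Y$, so
\begin{equation}\label{eq:many-types}
|Y/B| \geq |B \cap A_Y|.
\end{equation}

List the parts of $X/A_0$ as $Y_1,Y_2,\ldots$ by non-increasing value of $|A_Y|$.
We claim that, for every $s \in [|X/A_0|]$,
\begin{equation}\label{eq:decay}
|A_{Y_s}| \leq 4c\, \xi\, s^{d-2}.
\end{equation}

First assume that $s \leq \xi$.
Each of $Y_1,\ldots,Y_s$ has a single $A_0$-type, and these types are distinct.
We can thus greedily choose a set $D \subseteq A_0$ of size at most $s-1$ such that their $D$-types are distinct.
Let $B$ be a uniformly random subset of $A'$ of size $s$.
Counting $(B \cup D)$-types and using \eqref{eq:many-types}, we get
\[\sum_{q \in [s]} |B \cap A_{Y_q}| \leq \pi_G(2s) \leq 4cs^d.\]
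The left-hand side has expectation at least $s \cdot |A_{Y_s}| \cdot s/\xi$, which gives \eqref{eq:decay}.

Now assume that $s>\xi$.
The partition $X/A'=X/A$ refines $X/A_0$.
Applying \eqref{eq:many-types} with $B=A'$ gives $s|A_{Y_s}| \leq |X/A'| \leq c\xi^d \leq c\,\xi s^{d-1}$, and \eqref{eq:decay} holds again.

The lemma follows with $C_1 := (4c)^r \sum_{s \geq 1} s^{-r(2-d)}$, which is finite since $r(2-d)>1$.
\end{proof}

\begin{lemma}\label{lem:growth-density}
There is a constant $C$, depending only on $c,d,r$, such that every $\kappa$-hierarchy of $G$ satisfies $|\P_j| \leq (C\kappa^r)^j$ for all $j$.
\end{lemma}
\begin{proof}
Let $T$ be the depth of the hierarchy, and $p_j := |\P_j|$.
For $0 \leq j<t \leq T$ and $Y \in \P_j$, let $A_{j,t}(Y)$ be the union of the batches $B_{i,t'}(Y^i)$ with $i \leq j$ and $i<t' \leq t$.
These are the batches that are chosen by step $j$, and used on $Y$ by step $t$.
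We set
\[\Phi_{j,t} := \sum_{Y \in \P_j} \xi\big(Y,A_{j,t}(Y)\big)^r.\]

The batches used by step $j$ do not split $Y$.
So the parts of $\P_{j+1}$ contained in $Y$ are exactly those of $Y/A_{j,j+1}(Y)$.
By \eqref{eq:xi},
\begin{equation}\label{eq:parts}
p_{j+1} \leq p_j+c\,\Phi_{j,j+1}.
\end{equation}

Now let $t>j+1$, and let $Z \in \P_{j+1}$ be contained in $Y \in \P_j$.
The set $A_{j+1,t}(Z)$ is the union of $A_{j,t}(Y)$ and of the batches $B_{j+1,t'}(Z)$ with $t' \leq t$.
The latter have at most $2\kappa^{t-j-1}$ entries in total.
Hence, by \eqref{eq:xi},
\[\xi\big(Z,A_{j+1,t}(Z)\big)^r \leq 2^r \xi\big(Z,A_{j,t}(Y)\big)^r+4^r\kappa^{r(t-j-1)}.\]
We sum this over all $Z$, applying \cref{lem:spread} to each $Y$ with the sets $A_{j,j+1}(Y) \subseteq A_{j,t}(Y)$.
With $C_2 := 4^rC_1$, we obtain
\[\Phi_{j+1,t} \leq C_2\big(\Phi_{j,t}+p_{j+1}\kappa^{r(t-j-1)}\big).\]
Since $\Phi_{0,t} \leq (2\kappa^t)^r \leq C_2\kappa^{rt}$, induction on $j$ gives
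$\Phi_{j,t} \leq \sum_{i=0}^{j} C_2^{j+1-i}\, p_i\, \kappa^{r(t-i)}$.

Set $\mu := C_2\kappa^r$.
Substituting the case $t=j+1$ into \eqref{eq:parts} yields
\[p_{j+1} \leq (c+1)\sum_{i=0}^{j} \mu^{j+1-i}p_i.\]
We have $p_0=1$. If $p_i \leq ((c+2)\mu)^i$ for all $i \leq j$, then the right-hand side is at most $\mu^{j+1}\big((c+2)^{j+1}-1\big)$.
The lemma thus holds with $C := (c+2)C_2$.
\end{proof}

\section{An adaptive Sauer--Shelah lemma: the case of bounded VC-dimension}\label{sec:dimension}

For VC-dimension $d$, we adapt the linear-algebraic proof of the Sauer--Shelah lemma~\cite{FranklPach,Smolensky}.
That proof eliminates every monomial of degree more than $d$.
In a hierarchy, we can only eliminate the monomials involving $d+1$ samples that are, at a common step, already chosen but not yet used.
Few enough monomials remain.

\begin{lemma}\label{lem:growth-dimension}
If $G$ has VC-dimension at most $d$, then every $\kappa$-hierarchy of $G$ satisfies $|\P_j| \leq (2\kappa+1)^{dj}$ for all $j$.
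\end{lemma}
\begin{proof}
A truncated hierarchy is a hierarchy, so it is enough to bound $|\P_T|$, where $T$ is the depth.

\medskip
\textbf{Probes.}
A \emph{probe} is a triple $e=(i,t,\ell)$ with $0 \leq i<t \leq T$ and $\ell \in [\kappa^{t-i}]$.
We call $t$ the \emph{time} of $e$, and say that $e$ \emph{covers} the integers of $[i,t-1]$.
For $v \in V(G)$, we set $\varphi_e(v) := \adj(a,v)$, where $a$ is the $\ell$-th entry of $B_{i,t}(X)$ and $X$ is the part of $\P_i$ containing $v$.
For a set $E$ of probes, we set $\varphi_E := \prod_{e \in E}\varphi_e$.

By induction on $j$, two vertices lie in the same part of $\P_j$ if and only if they agree on all the functions $\varphi_e$ with $e$ of time at most $j$.
The indicator of a part of $\P_j$ is therefore a product of factors $\varphi_e$ or $1-\varphi_e$ over these probes.
Hence:
\begin{itemize}
\item[$(\ast)$] every real function on $V(G)$ that is constant on each part of $\P_j$ is a linear combination of functions $\varphi_{E}$ such that all the probes of $E$ have time at most $j$.
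\end{itemize}

\textbf{Thin sets span.}
Call a set of probes \emph{thin} if no integer is covered by more than $d$ of its members.
We show that every $\varphi_E$ is a linear combination of functions $\varphi_{E'}$ with $E'$ thin.
Let $M$ be larger than the total number of probes, and give weight $M^t$ to each probe of time $t$.
We proceed by induction on the total weight of $E$.

If $E$ is not thin, it contains a set $F$ of $d+1$ probes that all cover some integer $j$.
Fix $X \in \P_j$.
Every probe $e=(i,t,\ell)$ of $F$ satisfies $i \leq j$, so on $X$ the function $\varphi_e$ is the adjacency to one fixed vertex.
Since $G$ has VC-dimension at most $d$, some pattern $(\sigma_e)_{e \in F} \in \{0,1\}^F$ is not realized by these functions on $X$.
This remains true if two of the $d+1$ vertices coincide.
Thus $\prod_{e \in F}(\varphi_e-1+\sigma_e)$ vanishes on $X$.

Expanding this product expresses $\varphi_F$, on $X$, as a linear combination of the functions $\varphi_{F'}$ with $F' \subsetneq F$.
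Doing so for every $X \in \P_j$ gives
\[\varphi_F=\sum_{F' \subsetneq F} g_{F'} \cdot \varphi_{F'},\]
where each function $g_{F'}$ is constant on each part of $\P_j$.
We now use $(\ast)$ and the identity $\varphi_e^2=\varphi_e$.
They show that $\varphi_E$ is a linear combination of functions $\varphi_{(E \setminus F) \cup F' \cup E''}$, where $F' \subsetneq F$ and the probes of $E''$ have time at most $j$.
Compared to $E$, such a set loses a probe of weight at least $M^{j+1}$, and gains total weight less than $M \cdot M^j$.
The induction hypothesis applies.

\medskip
\textbf{Counting thin sets.}
The functions that are constant on each part of $\P_T$ form a space of dimension $|\P_T|$.
So $|\P_T|$ is at most the number of thin sets.
As interval graphs are perfect, a thin set is the union of $d$ sets, in each of which the probes cover pairwise disjoint intervals.

Each of these $d$ sets is determined by a word indexed by $[0,T-1]$ over $2\kappa+1$ letters.
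An uncovered position gets a blank.
The $t-i$ positions covered by a probe $(i,t,\ell)$ get the $t-i$ digits of $\ell-1$ in base $\kappa$, each with a bit telling whether the position is the first of the interval.
Hence there are at most $(2\kappa+1)^{dT}$ thin sets.
\end{proof}

We can now derive the upper bounds announced in the introduction.

\begin{proof}[Proof of \cref{thm:density,thm:dimension,thm:partition}]
Let $\mathcal C$ have VC-density $d<2$.
Choose $d' \in (d,2)$ and $r>\frac{1}{2-d'}$ such that $1-1/r \leq d-1+\varepsilon/2$.
For some $c \geq 1$, $\mathcal C$ is contained in the class of graphs satisfying $\pi_G(m) \leq cm^{d'}$ for all $m \geq 1$.
The latter class is closed under induced subgraphs and has bounded VC-dimension.
It has growth exponent $r$ by \cref{lem:growth-density}.

The class of graphs of VC-dimension at most $d$ is also closed under induced subgraphs.
It has growth exponent $d$ by \cref{lem:growth-dimension}, with $C=3^d$.

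In both cases, \cref{lem:framework} applied with $\varepsilon/2$ gives \cref{thm:partition}.
\Cref{thm:density,thm:dimension} follow by \cref{lem:partition-to-approx}.
The constant factor in the number of parts is absorbed by decreasing $\varepsilon$, and by solving the instances of bounded size exactly.
\end{proof}

\section{Limits}\label{sec:limits}

We now prove \cref{thm:hardness}.
We blow up a hard instance and keep a sparse random subset of its edges.
Similar constructions were used for graphs with forbidden subgraphs~\cite{BTTW,Bonnet26}.
Our starting point is the following gap problem.

\begin{theorem}[\cite{FeigeKilian}, see also \cite{Zuckerman}]\label{thm:gap}
Let $\gamma>0$. Unless $\mathrm{NP} \subseteq \mathrm{BPP}$, no randomized polynomial-time algorithm distinguishes the $N$-vertex graphs $H$ with $\chi(H) \leq N^\gamma$ from those with $\alpha(H) \leq N^\gamma$.
\end{theorem}

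Let $D>1$ be a fixed real, and $H$ be an $N$-vertex graph.
Let $M$ be an integer with $N^{1/(D-1)} \leq M \leq 2N^{1/(D-1)}$.
We replace every vertex of $H$ by an independent set of size $M$, called its \emph{cloud}.
For every edge of $H$, each of the $M^2$ pairs between the two corresponding clouds becomes an edge independently with probability $1/M$.
We denote the resulting random graph by $G_D(H)$.
Its number of vertices $n=NM$ satisfies
\[n \leq M^D \qquad \text{and} \qquad N \geq (n/2)^{1-1/D}.\]
Below, \emph{with high probability} means with probability tending to 1 as $N$ grows, uniformly in~$H$.

\begin{lemma}\label{lem:gap}
Let $G=G_D(H)$. Then $\chi(G) \leq \chi(H)$ and, with high probability, $\alpha(G) \leq 8\alpha(H)M\ln n$.
\end{lemma}
\begin{proof}
For the first claim, give each cloud the color of its vertex.

Set $a := \alpha(H)$ and $s := \lceil 8aM \ln n \rceil$.
Consider a set of $s$ vertices, with $s_v \leq M$ of them in the cloud of $v$.
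The Motzkin--Straus inequality~\cite{MS} states that
\[\sum_{v \in V(H)} s_v^2+2\sum_{uv \in E(H)} s_us_v \geq s^2/a.\]
So the set spans at least $(s^2/a-sM)/2 \geq s^2/(4a)$ potential edges.
It is independent with probability at most $\exp(-s^2/(4aM)) \leq n^{-2s}$.
We conclude by a union bound over the at most $n^s$ sets.
\end{proof}

\begin{lemma}\label{lem:hard-density}
For every real $d>1$ there is a constant $c_d$ with the following property.
For every fixed $D \in (1,d]$, with high probability, $G=G_D(H)$ satisfies $\pi_G(m) \leq c_dm^d$ for all $m \geq 1$.
\end{lemma}
\begin{proof}
We have $n \leq M^d$.
Let $A$ be a set of $m \geq 1$ vertices.
If $m>M$, there are at most $n \leq m^d$ $A$-types.
So we assume that $m \leq M$.

Set $j := \lfloor d \rfloor+1$, and call a vertex outside $A$ \emph{rich} if it has at least $j$ neighbors in $A$.
There are at most $(m+1)^{\lfloor d \rfloor} \leq (2m)^d$ subsets of $A$ of size less than $j$, and the vertices of $A$ contribute at most $m$ types.
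It remains to bound the number of rich vertices.

The vertices outside $A$ are rich independently, each with probability at most $(m/M)^j$.
Let $K := e^2+\frac{4d}{j-d}$ and $x := \lceil Km^d \rceil$.
The probability that at least $x$ vertices are rich is at most
\[\left(\frac{en(m/M)^j}{x}\right)^x \leq \left(\frac1e\Big(\frac mM\Big)^{j-d}\right)^x.\]
If $m \leq \sqrt M$, this is at most $M^{-(j-d)Km/2} \leq M^{-2dm} \leq n^{-2m}$.
If $m>\sqrt M$, it is at most $\exp(-m^d)$.
The latter is also at most $n^{-2m}$ for large $N$, because $m^{d-1} \geq M^{(d-1)/2} \geq 2\ln n$.

There are at most $n^m$ sets $A$ of size $m$, so the total failure probability is at most $\sum_{m \geq 1} n^{-m}$.
The lemma holds with $c_d := 2^d+1+K$.
\end{proof}

\begin{lemma}\label{lem:hard-dimension}
For every integer $d \geq 5$, with high probability, $G_{d-3}(H)$ has VC-dimension at most $d$.
\end{lemma}
\begin{proof}
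Set $q := \binom{d+1}{2}$.
Suppose that every subset of some set $A$ of size $d+1$ is an $A$-type.
There are $q+d+1$ subsets of $A$ of size $d-1$ or $d$.
So at least $q$ vertices outside $A$ have at least $d-1$ neighbors in $A$.

For a fixed $A$, the vertices outside $A$ have this property independently, each with probability at most $qM^{-(d-1)}$.
As $n \leq M^{d-3}$, the probability that such a set $A$ exists is at most
\[n^{d+1}\big(nqM^{-(d-1)}\big)^q \leq q^qM^{(d-3)(d+1)-2q}=q^qM^{-3(d+1)},\]
which tends to 0.
\end{proof}

\begin{proof}[Proof of \cref{thm:hardness}]
For the first item, choose a rational $D \in (1,d]$ with $1/D \leq 1/d+\varepsilon/2$.
For the second item, set $D := d-3$.
In both cases, $G=G_D(H)$ can be generated in expected polynomial time.
By \cref{lem:hard-density,lem:hard-dimension}, it belongs to the considered class with high probability.

Suppose that an algorithm as in the theorem exists.
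Its ratio $\rho$ is then at most $n^{1-1/D-\varepsilon/2}$.
Since $N \geq (n/2)^{1-1/D}$, we can fix $\gamma>0$ such that $\rho<N^{1-2\gamma}/(8\ln n)$ for all large $N$.
By \cref{lem:gap} and the inequality $\alpha(G)\chi(G) \geq n$, the following holds with high probability.
\begin{itemize}
\item If $\chi(H) \leq N^\gamma$, then $\chi(G) \leq N^\gamma$ and $\alpha(G) \geq N^{1-\gamma}M$.
\item If $\alpha(H) \leq N^\gamma$, then $\alpha(G) \leq 8N^\gamma M\ln n$ and $\chi(G) \geq N^{1-\gamma}/(8\ln n)$.
\end{itemize}
For both problems, the two cases are separated by a factor $N^{1-2\gamma}/(8\ln n)>\rho$.
Running the algorithm on $G$, with a polynomial time limit, thus tells them apart with bounded error.
By \cref{thm:gap}, $\mathrm{NP} \subseteq \mathrm{BPP}$.
\end{proof}

\end{document}
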